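\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Degasperis-Procesi equation with inflow and outflow]
{The Degasperis-Procesi equation on the half-line with inflow and outflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Degasperis-Procesi equation on the half-line when $u(0,t)$ may change sign arbitrarily often. Every bounded solution with two bounded $x$-derivatives is expressed through its initial and boundary values by a uniquely solvable Riemann-Hilbert problem on the unit circle. No sign, decay or spectral conditions are needed. For positive momentum of bounded variation we also determine which initial and boundary values belong to a solution. They do so if and only if the Jost vector of the initial datum, carried along the boundary by the Lax pair, has nonnegative entries for all negative values of the spectral parameter.
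\end{abstract}

\maketitle

\section{Introduction}
The Degasperis-Procesi (DP) equation
\begin{equation}\label{DP}
u_t-u_{txx}+3\kappa u_x+4uu_x-3u_xu_{xx}-uu_{xxx}=0,\qquad \kappa>0,
\end{equation}
is an integrable model for shallow water waves \cite{CL2009,DHH2002,DP1999}. After rescaling $u$ and $t$ we may take $\kappa=1$. In terms of the momentum $w=u-u_{xx}+1$ the equation then reads
\begin{equation}\label{transport}
w_t+(uw)_x+2u_xw=0.
\end{equation}
On the line it was related to a Riemann-Hilbert (RH) problem in \cite{BS2013,CIL2010}. We consider it in the domain $\Omega=[0,\infty)\times[0,T]$, with $T<\infty$ arbitrary, and write
\begin{equation}\label{values}
u_0=u(\cdot,0),\quad w_0=w(\cdot,0),\quad g_0=u(0,\cdot),\quad g_1=u_x(0,\cdot),\quad h=w(0,\cdot).
\end{equation}
Thus $h=g_0-g_2+1$, where $g_2=u_{xx}(0,\cdot)$.

Using the method of Fokas \cite{F2002}, Lenells \cite{L2013} represented $u$ through a RH problem determined by the functions (\ref{values}). His theorem assumes that a smooth decaying solution exists, that $w_0>0$ and $h>0$, that $g_0\le0$, and that certain spectral functions have finitely many zeros, all simple and off the contour. It does not address uniqueness for the RH problem. Long-time asymptotics were obtained in \cite{BLS2019}, under the same sign conditions and in the absence of solitons.

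For the Camassa-Holm (CH) equation the cases $g_0\le0$ and $g_0\ge0$ were treated separately in \cite{BS2005,BS2008}, where the compatibility of the data is also expressed in spectral terms. A similar sign restriction is made for the modified CH equation in \cite{KS2025}, whose authors propose to restart the construction at each change of sign. The restriction enters these works through the boundedness of eigenfunctions for large spectral parameter.

We prove the following three results. In each of them $g_0$ is any continuous function, so it may change sign infinitely often.

\smallskip
(a) Every solution with $u,u_x,u_{xx}$ bounded is given in parametric form by a uniquely solvable RH problem on the unit circle (Theorem \ref{RHth}). The momentum may change sign, no decay is required, and there are no residue conditions.

\smallskip
(b) For nonnegative momentum with $w_0-1$ integrable, the existence of the solution need not be assumed. There is exactly one solution in $\Omega$ with prescribed $u_0$, $g_0$ and inflowing momentum $h|_{\{g_0>0\}}$ (Theorem \ref{existth}).

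\smallskip
(c) The full set of values (\ref{values}) is overdetermined. For positive momentum of bounded variation, it belongs to a solution if and only if a vector $F(t,\lambda)$, computed from the data by linear equations, has nonnegative entries for $0\le t\le T$ and $\lambda<0$ (Theorem \ref{mainth}). This is our main result. It replaces the usual analytic and asymptotic form of the global relation by an inequality on one ray.

\smallskip
The starting point is that the Lax pair is regular at $\lambda=0$ along the lines $t=\mathrm{const}$, and regular at $\lambda=\infty$ along particle paths. Factorizing a product of transfer matrices along two such families of curves goes back to Krichever's d'Alembert formula \cite{K1980}. The normalization of our factors is the $3\times3$ analogue of the one in Schiff's loop group approach to CH \cite{S1998}. For the evolution of Weyl functions along a boundary see Sakhnovich \cite{S2016}, for the sufficiency of a global relation for the nonlinear Schr\"odinger equation see \cite{FIS2005}, and for positivity in the DP spectral problem see \cite{LS2005}. The new step in (c) is to let the RH problem produce a solution on a surface that is folded wherever $g_0$ changes sign, and to deduce from positivity that the folds cancel.

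Concerning (b), the DP equation with zero Dirichlet data was studied in \cite{EY2007}, and entropy solutions on an interval were constructed in \cite{CKK2009}. Prescribing the momentum only at inflow times follows the local theory for CH on an interval due to Perrollaz \cite{P2010} and Noisette \cite{N2023}.

Section \ref{laxsec} introduces the class of solutions and the Lax pair, and Section \ref{eigensec} the eigenfunctions. The representation theorem is proved in Section \ref{RHsec}. Section \ref{factorsec} studies the RH problem for arbitrary data, and Section \ref{GRsec} contains the main result. Theorem \ref{existth} is proved in Appendix \ref{app}.

\section{Solutions and Lax pair}\label{laxsec}

\subsection{Weak solutions}
Incoming and outgoing momentum need not match when $g_0$ changes sign, so we allow $w$ to be discontinuous. We call $u$ a \emph{velocity field} if $u$ and $u_x$ are bounded and continuous in $\Omega$ and $u_{xx}\in L^\infty(\Omega)$. Given such a field, a bounded function $w$, weak-$*$ continuous in $t$, is a \emph{weak solution} of (\ref{transport}) with \emph{flux} $j\in L^\infty(0,T)$ if
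\begin{equation}\label{weak}
\frac{d}{dt}\int_0^\infty\varphi w\,dx=\varphi(0)j+\int_0^\infty(u\varphi'-2u_x\varphi)w\,dx
\end{equation}
in the sense of distributions, for all compactly supported Lipschitz functions $\varphi$ on $[0,\infty)$. Taking $\varphi=(1-x/\epsilon)^+$ and letting $\epsilon\to0$ gives
\begin{equation}\label{fluxbound}
|j|\le\|w\|_\infty|g_0|\quad\text{a.e.}
\end{equation}
Hence $j=g_0h$ with $h$ bounded, and this defines the boundary value $h$ where $g_0\ne0$. A \emph{solution of the DP equation} is a velocity field for which $u-u_{xx}+1$ is a weak solution of (\ref{transport}). Smooth decaying solutions belong to this class, with $h$ as in (\ref{values}).

\subsection{Characteristics}
We label the boundary point $(-\sigma,0)$ by $\sigma\le0$ and the boundary point $(0,\sigma)$ by $\sigma\in[0,T]$. The point with label $\sigma$ thus lies at time $\sigma^+=\max(\sigma,0)$. Put
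\[
(\gamma(\sigma),\rho(\sigma))=\begin{cases}(1,\,w_0(-\sigma)),&\sigma<0,\\ (g_0(\sigma),\,h(\sigma)),&\sigma>0,\end{cases}
\qquad \Sigma=\{\sigma<T\,|\,\sigma\neq0,\ \gamma(\sigma)>0\}.
\]
Let $u$ be a velocity field, extended to $x<0$ with $u_x$ bounded and continuous. Let $\eta(\sigma,t)$ be the solution of $\eta_t=u(\eta,t)$ through the point with label $\sigma$. Then
\begin{equation}\label{etasigma}
\eta_\sigma=-\gamma c,\qquad c(\sigma,t)=\exp\int_{\sigma^+}^tu_x(\eta(\sigma,s),s)\,ds .
\end{equation}
Let $\Sigma_t$ be the set of $\sigma\in\Sigma$ such that $\sigma<t$ and $\eta(\sigma,s)>0$ for $\sigma^+<s\le t$. The following facts are standard, cf.\ \cite{P2010}.

\begin{lemma}\label{charlemma}
The map $\eta(\cdot,t)$ is strictly decreasing on $\Sigma_t$, and its image has full measure in $(0,\infty)$. For bounded $w_0$ and $h$, equation (\ref{transport}) has exactly one weak solution with initial value $w_0$ and with $j=g_0h$ on $\{g_0>0\}$. It is given by
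\begin{equation}\label{wformula}
w(\eta(\sigma,t),t)=\rho(\sigma)c(\sigma,t)^{-3}\qquad\text{for a.e. }\sigma\in\Sigma_t.
\end{equation}
\end{lemma}
\begin{proof}
Follow the characteristic through $(x,t)$ backwards until it first meets the boundary, at the point with label $\sigma$. Then $\sigma=0$ or $\gamma(\sigma)\ge0$. By (\ref{etasigma}) and Sard's theorem, the $x$ for which $\sigma=0$ or $\gamma(\sigma)=0$ form a null set. Since characteristics do not cross, the first assertion follows.

On the open set $\{(\sigma,t)\,|\,\sigma\in\Sigma_t\}$, the substitution $x=\eta(\sigma,t)$ turns the weak equation into $\partial_t(c^3w)=0$, with initial value $\rho(\sigma)$ at $t=\sigma^+$. This gives (\ref{wformula}). Conversely, (\ref{wformula}) implies $\int\varphi w\,dx=\int_{\Sigma_t}\varphi(\eta)\gamma\rho c^{-2}d\sigma$. Differentiation yields (\ref{weak}), where $j\,dt$ is $g_0^+h\,dt$ minus a measure due to the labels that leave $\Sigma_t$. Labels leave only when $g_0\le0$, and the argument for (\ref{fluxbound}) shows that $j$ is a bounded function.
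\end{proof}

\begin{theorem}\label{existth}
Let $u_0\in W^{2,\infty}(0,\infty)$ satisfy $w_0\ge0$ and $w_0-1\in L^1$. Let $g_0\in C[0,T]$ with $g_0(0)=u_0(0)$, and let $h\ge0$ be bounded. Then the DP equation has exactly one solution in $\Omega$ such that $u(\cdot,0)=u_0$, $u(0,\cdot)=g_0$, and $j=g_0h$ on $\{g_0>0\}$. It satisfies $w\ge0$ and $\sup_t\|w(\cdot,t)-1\|_{L^1}<\infty$.
\end{theorem}

The proof, given in Appendix \ref{app}, does not use the Lax pair.

\subsection{The Lax pair}
Let $E$ be the $3\times3$ matrix whose only nonzero entry is $E_{31}=1$, and let
\begin{gather*}
K=\begin{pmatrix}0&1&0\\1&0&1\\0&0&0\end{pmatrix},\qquad
A=K^2-I=\begin{pmatrix}0&0&1\\0&0&0\\0&0&-1\end{pmatrix},\\
H=\begin{pmatrix}1&0&0\\0&0&0\\-1&0&-1\end{pmatrix},\qquad
N=\begin{pmatrix}0&0&0\\1&0&0\\0&1&0\end{pmatrix}.
\end{gather*}
These matrices satisfy
\begin{equation}\label{comm}
\begin{gathered}
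{[K,H]}=N-K,\qquad [K,N]=H,\qquad [H,N]=-N,\\
[E,A]=-H,\qquad [E,H]=2E,\qquad [E,N]=0 .
\end{gathered}
\end{equation}
Define
\[
L(w)=-K+\lambda wE,\qquad B(u,v)=\lambda^{-1}A+vH-(u+1)N,
\]
and put $Z=B(u,u_x)-uL(w)$. By (\ref{comm}),
\begin{equation}\label{curv}
L_t-Z_x+[L,Z]=(u-u_{xx}+1-w)H+\lambda\bigl(w_t+(uw)_x+2u_xw\bigr)E .
\end{equation}
This is the Lax pair used in \cite{BS2013,L2013}, after a constant change of basis and removal of the scalar factor $e^{t/(3\lambda)}$. The boundary value of $Z$ is
\[
Z_0(t)=B(g_0(t),g_1(t))-g_0(t)L(h(t)).
\]

\begin{lemma}\label{laxlemma}
Let $u$ solve the DP equation and let $\lambda\neq0$. There is a locally Lipschitz invertible matrix function $\psi$ on $\Omega$ with $\psi(0,0)=I$ such that $\psi_x=L(w)\psi$ for each $t$, $\psi_t=Z\psi$ a.e., and $\psi_t=Z_0\psi$ on $x=0$. Along every characteristic arc in $x>0$ we have $\frac{d}{dt}\psi=B(u,u_x)\psi$.
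\end{lemma}
\begin{proof}
Let $X$ solve $X_x=LX$, $X(0,t)=I$. By (\ref{weak}) and (\ref{curv}),
\[
\partial_t\int_0^xL\,dx'=Z-Z_0-\int_0^x[L,Z]\,dx' .
\]
Let a superscript $\epsilon$ denote mollification in $t$, and let $X_\epsilon$ be defined like $X$ with $L^\epsilon$ in place of $L$. Then $D=\partial_tX_\epsilon-Z^\epsilon X_\epsilon+X_\epsilon Z_0^\epsilon$ vanishes at $x=0$ and satisfies
\[
D_x=L^\epsilon D+\bigl([L^\epsilon,Z^\epsilon]-[L,Z]^\epsilon\bigr)X_\epsilon .
\]
Hence $D\to0$ in $L^1_{\rm loc}$, so that $X_t=ZX-XZ_0$. Put $\psi=X\psi(0,t)$, where $\psi(0,t)$ solves the stated equation on $x=0$. Then $\psi_t+u\psi_x=B\psi$ a.e. The last assertion follows for almost every characteristic by Fubini's theorem, and for all of them because $B$ and $\psi$ are continuous.
\end{proof}

\subsection{Symmetries}
Let
\[
Q=\begin{pmatrix}1&0&1\\0&-1&0\\1&0&0\end{pmatrix}.
\]
The matrices $QK,QH,QN$ are antisymmetric, while $QA,QE$ are symmetric. Therefore
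\begin{equation}\label{sym}
L(-\lambda)^TQ+QL(\lambda)=0,\qquad B(-\lambda)^TQ+QB(\lambda)=0,
\end{equation}
where only the dependence on $\lambda$ is displayed. Moreover $K,H,N$ form a basis of the Lie algebra of the real orthogonal group $O(Q)$. Let $\mathcal B$ be the connected subgroup generated by $H$ and $N$. Its elements are lower triangular, with diagonal $(c,1,c^{-1})$ for some $c>0$. Since $K^3=K$, for $b\in\mathcal B$ and $x\in\R$ the first row of $b^{-1}e^{-xK}$ is
\begin{equation}\label{firstrow}
b_{11}^{-1}\,(\cosh x,\ -\sinh x,\ \cosh x-1).
\end{equation}
It follows that $(b,x)\mapsto b^{-1}e^{-xK}$ is injective. Its differential is invertible, so it is a diffeomorphism from $\mathcal B\times\R$ onto an open subset $\mathcal O$ of $O(Q)$.

\section{Analytic eigenfunctions}\label{eigensec}
By a \emph{data set} we mean functions $u_0\in W^{2,\infty}(0,\infty)$, $g_0,g_1\in C[0,T]$ and $h\in L^\infty(0,T)$ with $g_0(0)=u_0(0)$ and $g_1(0)=u_0'(0)$. It \emph{belongs to} a solution $u$ if $u(\cdot,0)=u_0$, $u(0,\cdot)=g_0$, $u_x(0,\cdot)=g_1$ and $j=g_0h$.

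\subsection{The boundary eigenfunction}
For any data set, define $\Psi(\sigma,\lambda)$ for $\sigma\le T$ by the linear equation
\begin{equation}\label{Psi}
\Psi_\sigma=\bigl(-\gamma L(\rho)+\mathbf 1_{\{\sigma>0\}}B(g_0,g_1)\bigr)\Psi,\qquad\Psi(0,\lambda)=I .
\end{equation}
It is analytic for $\lambda\neq0$, and entire if $\sigma\le0$. Its determinant is $e^{-\sigma^+/\lambda}$. If the data belong to a solution, then $\Psi(\sigma)$ is the value of $\psi$ at the point with label $\sigma$.

\subsection{The Jost solution}
Fix $r\in(0,1)$ so small that the roots of $l^3-l=\lambda$ have distinct real parts for $|\lambda|\le2r$. For $|\lambda|\le 2r$ or $\lambda<0$, let $l=l(\lambda)$ be the root with the least real part, and let $\mathbf e=(1,-l,l^2-1)^T$. Then $l(0)=-1$. If $\lambda<0$, then $l<-1$ and the other two roots have positive real parts. We have
\[
L(1)\mathbf e=l\mathbf e,\qquad B(0,0)\mathbf e=l^{-1}\mathbf e .
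\]

\begin{lemma}\label{jostlemma}
Suppose that $w_0-1\in L^1$. The equation $f_x=L(w_0)f$ has a unique solution $f(x,\lambda)$ with $e^{-lx}f\to\mathbf e$ as $x\to\infty$. It has the following properties.
\begin{itemize}
\item[(i)] The function $e^{-lx}f$ is analytic for $|\lambda|<2r$, is bounded for $x\ge0$ and $|\lambda|\le r$, and equals $(1,1,0)^T$ at $\lambda=0$.
\item[(ii)] If $w_0\ge0$ and $\lambda<0$, then all entries of $f$ are positive.
\item[(iii)] If $u$ is a solution with initial momentum $w_0$ and $w(\cdot,t)-1\in L^1$ for all $t$, then for $\lambda\ne0$ the Jost solution associated with $w(\cdot,t)$ is $e^{-t/l}\psi(x,t)f(0,\lambda)$.
\end{itemize}
\end{lemma}
\begin{proof}
The conditions on $f$ are equivalent to the Volterra equation
\[
n(x)=\mathbf e-\lambda\int_x^\infty e^{(L(1)-l)(x-x')}(w_0(x')-1)E\,n(x')\,dx'
\]
for $n=e^{-lx}f$. The exponential is bounded for $x'\ge x$, so iteration gives existence, uniqueness and (i).

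If $\lambda<0$, then $\mathbf e$ has positive entries, and so has $f$ for large $x$. As $-f_x=(K+|\lambda|w_0E)f$ and this matrix has nonnegative entries, (ii) follows.

In (iii), $u$ and $u_x$ tend to zero as $x\to\infty$, because $u$ is bounded and $u-u_{xx}\in L^1$. Thus $Z\to B(0,0)$ boundedly. Integrating $\psi_t=Z\psi$ at fixed $x$, we find $e^{-lx}\psi(x,t)f(0,\lambda)\to e^{tB(0,0)}\mathbf e=e^{t/l}\mathbf e$.
\end{proof}

For a data set with $w_0-1\in L^1$ we define the spectral function
\begin{equation}\label{Fdef}
F(t,\lambda)=\Psi(t,\lambda)f(0,\lambda),\qquad 0\le t\le T.
\end{equation}

\section{The Riemann-Hilbert problem}\label{RHsec}
Let $\Delta=\{(\sigma,t)\,|\,\sigma\le t,\ 0\le t\le T\}$. Given a data set and $(\sigma,t)\in\Delta$, put
\[
J(\sigma,t,\lambda)=\Psi(\sigma,\lambda)\Psi(t,\lambda)^{-1}.
\]
We seek a $3\times3$ matrix function $M(\sigma,t,\lambda)$ with the following properties:
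\begin{itemize}
\item $M$ is analytic on the Riemann $\lambda$-sphere away from the circle $|\lambda|=1$, with continuous boundary values $M_+$ from the inside and $M_-$ from the outside.
\item $M_+=M_-J$ for $|\lambda|=1$.
\item $M(\sigma,t,\infty)=I$.
\end{itemize}

\begin{lemma}\label{uniquelemma}
This RH problem has at most one solution. If a solution exists, it is invertible everywhere and $M(\sigma,t,0)\in O(Q)$.
\end{lemma}
\begin{proof}
Since $\det J=e^{(t-\sigma^+)/\lambda}$, Liouville's theorem gives $\det M=1$ inside the circle and $\det M=e^{-(t-\sigma^+)/\lambda}$ outside. The quotient of two solutions is therefore entire and equal to $I$. By (\ref{sym}) and the reality of the data, $Q^{-1}(M(-\lambda)^T)^{-1}Q$ and $\overline{M(\bar\lambda)}$ are also solutions. They coincide with $M$, and we set $\lambda=0$.
\end{proof}

\begin{theorem}\label{RHth}
Let $u$ be any solution of the DP equation in $\Omega$, and form the above RH problem from its initial and boundary values. When the problem is solvable, set
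\[
P(\sigma,t)=\frac{M_{11}-M_{12}}{M_{11}-M_{13}}\bigg|_{\lambda=0}.
\]
For $\sigma\in\Sigma$, let $(\sigma^+,T_\sigma)$ be the largest interval of this form in $(0,T)$ on which the problem is solvable and $P(\sigma,t)>1$. Then $T_\sigma>\sigma^+$, and
\begin{equation}\label{recover}
u(x,t)=\frac{\partial}{\partial t}\log P(\sigma,t)\quad\text{at}\quad x=\log P(\sigma,t),\qquad\sigma^+<t<T_\sigma .
\end{equation}
For each $t\in(0,T)$, the points $x$ so obtained are distinct and form a set of full measure in $(0,\infty)$. Since $u$ is continuous, (\ref{recover}) determines it throughout $\Omega$.
\end{theorem}
\begin{proof}
Let $\sigma\in\Sigma$. Let $T^*>\sigma^+$ be the first time at which $\eta(\sigma,\cdot)$ returns to $x=0$, or $T^*=T$ if there is none. Fix $t\in[\sigma^+,T^*]$. We compute $\psi(\eta(\sigma,t),t)$ in two ways by Lemma \ref{laxlemma}. Integrating horizontally from $(0,t)$, and integrating along the characteristic from the point with label $\sigma$, we get
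\begin{equation}\label{XC}
X(\lambda)\Psi(t,\lambda)=C(\lambda)\Psi(\sigma,\lambda).
\end{equation}
Here $X$ is the transfer matrix of $L(w(\cdot,t))$ from $0$ to $\eta$. It is entire, and $X(0)=e^{-\eta K}$. The matrix $C$ solves $C_t=B(u,u_x)C$ along the characteristic, with $C=I$ at time $\sigma^+$. Since $B$ is regular at $\lambda=\infty$, $C$ is analytic on the sphere except at $\lambda=0$, and $b=C(\infty)\in\mathcal B$.

By (\ref{XC}), the RH problem is solved by $M=b^{-1}X$ inside the circle and $M=b^{-1}C$ outside. Then $M(\sigma,t,0)=b^{-1}e^{-\eta K}$, and (\ref{firstrow}) gives $P=e^{\eta}$. Thus $P>1$ for $\sigma^+<t<T^*$, and $P(\sigma,T^*)=1$ if $T^*<T$. Hence $T_\sigma=T^*$, and (\ref{recover}) is the equation $\eta_t=u(\eta,t)$. The labels present at time $t$ are those in $\Sigma_t$, so Lemma \ref{charlemma} gives the remaining assertion.
\end{proof}

\section{A matrix factorization problem}\label{factorsec}
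In this section the data set is arbitrary and need not belong to a solution. We call $(\sigma,t)\in\Delta$ \emph{regular} if the RH problem is solvable and $M(\sigma,t,0)\in\mathcal O$. At such a point we \emph{define} $b\in\mathcal B$, $\eta\in\R$ and $c>0$ by
\[
M(\sigma,t,0)=b^{-1}e^{-\eta K},\qquad c=b_{11},
\]
and put $X=bM_+$ and $C=bM_-$. Since $J$ is analytic and invertible for $\lambda\ne0$, the matrix $X$ extends to $\C$ and the matrix $C$ to the sphere minus $\{0\}$. Both are analytic and invertible there, and
\begin{equation}\label{factor}
X=CJ,\qquad X|_{\lambda=0}=e^{-\eta K},\qquad C|_{\lambda=\infty}=b\in\mathcal B .
\end{equation}
Conversely, a factorization of this kind implies regularity. The points $(\sigma,\sigma^+)$ are regular, with $C=I$ and $\eta=\max(-\sigma,0)$.

In the Wiener algebra on the circle, the map $(M_+,M_-)\mapsto M_-^{-1}M_+$, with $M_-(\infty)=I$, has an invertible differential wherever the factors are invertible in their subalgebras. Also, $J$ is locally Lipschitz in $(\sigma,t)$ with values in this algebra. By the inverse function theorem and Lemma \ref{uniquelemma}, the regular points form a relatively open subset of $\Delta$, on which $X,C,b,\eta$ are locally Lipschitz.

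\begin{lemma}\label{dresslemma}
Let $\xi\ge0$ and $\tau>0$, and suppose that all points of
\[
\Delta(\xi,\tau)=\{(\sigma,t)\in\Delta\,|\,\sigma\ge-\xi,\ t\le\tau\}
\]
are regular. Put $W=\rho c^{-3}$, and define continuous functions $U,V$ on this set by
\begin{equation}\label{UV}
U_\sigma=-\gamma cV,\qquad V_\sigma=-\gamma c(U+1-W),\qquad(U,V)|_{\sigma=t}=(g_0(t),g_1(t)).
\end{equation}
Then
\begin{align}
&\eta_\sigma=-\gamma c,\qquad X_\sigma=-\gamma c\,L(W)X,\label{sigmaeq}\\
&\eta_t=U,\qquad C_t=B(U,V)C,\qquad c_t=Vc .\label{teq}
\end{align}
Moreover, the constant term $Y$ in the Laurent expansion of $XZ_0(t)X^{-1}$ at $\lambda=0$ is
\begin{equation}\label{Y}
Y=VH-(U+1)N+UK .
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{Psi}) and (\ref{factor}),
\[
X_\sigma X^{-1}=C_\sigma C^{-1}+C\bigl(\gamma K-\lambda\gamma\rho E+\mathbf 1_{\{\sigma>0\}}B(g_0,g_1)\bigr)C^{-1}.
\]
The left side is entire and equals $-\eta_\sigma K$ at $\lambda=0$. The right side is $O(\lambda)$ at infinity, with leading coefficient $-\gamma\rho\,bEb^{-1}=-\gamma\rho c^{-2}E$. Hence
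\[
X_\sigma X^{-1}=-\eta_\sigma K-\lambda\gamma\rho c^{-2}E.
\]
The constant term of the right side at infinity is the sum of $\gamma bKb^{-1}$, a lower triangular matrix, and a commutator with $E$. The last two have zero $(12)$ entry, and $(bKb^{-1})_{12}=c$. Thus $-\eta_\sigma=\gamma c$, which proves (\ref{sigmaeq}).

Since $A$ commutes with $K$, we have $XZ_0X^{-1}=\lambda^{-1}A+Y+O(\lambda)$. By (\ref{sigmaeq}),
\[
Y_\sigma=-\gamma c\bigl(-[K,Y]+W[E,A]\bigr),\qquad Y|_{\sigma=t}=g_1H-(g_0+1)N+g_0K .
\]
By (\ref{comm}) and (\ref{UV}), the right side of (\ref{Y}) solves the same linear problem. This proves (\ref{Y}).

Finally, $J_t=-JZ_0$ gives $C_tC^{-1}=X_tX^{-1}+XZ_0X^{-1}$. The left side is analytic on the sphere except at $0$, and the right side is $\lambda^{-1}A+Y-\eta_tK+O(\lambda)$ near $0$. Therefore
\[
C_tC^{-1}=\lambda^{-1}A+Y-\eta_tK.
\]
At $\lambda=\infty$ this equals $b_tb^{-1}$, which lies in the span of $H$ and $N$. In view of (\ref{Y}), we obtain (\ref{teq}).
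\end{proof}

These are the DP equations in Lagrangian variables. However, $\eta_\sigma$ has the sign of $-\gamma$, so the map $(\sigma,t)\mapsto(\eta,t)$ has a fold wherever $g_0$ changes sign. Nothing so far prevents $U$ from growing as $\sigma\to-\infty$ either. The global relation will remove both defects.

\section{The global relation}\label{GRsec}
We now consider data sets such that
\begin{equation}\label{ass}
\begin{gathered}
w_0-1\in L^1(0,\infty),\qquad \inf w_0>0,\qquad\inf h>0,\\
w_0\in BV_{\rm loc}[0,\infty),\qquad h\in BV[0,T].
\end{gathered}
\end{equation}
Smooth data with $w_0>0$, $h>0$ and rapidly decaying $w_0-1$ satisfy (\ref{ass}). By the \emph{global relation} we mean the inequalities
\begin{equation}\label{GR}
F_i(t,\lambda)\ge0,\qquad i=1,2,3,\quad 0\le t\le T,\quad\lambda<0,
\end{equation}
where $F$ is defined in (\ref{Fdef}). We first derive one consequence of (\ref{GR}) at each end of the ray $\lambda<0$.

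\subsection{Behavior near $\lambda=0$}
\begin{lemma}\label{zerolemma}
If (\ref{ass}) and (\ref{GR}) hold, then $F(t,\cdot)$ has a removable singularity at $\lambda=0$ for every $t$.
\end{lemma}
\begin{proof}
For $0<|\lambda|\le r$ we have $F_t=(\lambda^{-1}A+O(1))F$, and $F(0,\lambda)$ is bounded. In the coordinates $(F_1+F_3,F_2,F_3)$ the matrix $A$ becomes $\diag(0,0,-1)$. Hence $F=O(e^{T/|\lambda|})$, and $F$ is bounded for $\re\lambda\ge0$.

For $-r\le\lambda<0$, (\ref{GR}) says that $F_1+F_2+F_3$ is the $\ell^1$ norm of $F$. As $(1,1,1)A=0$, the $t$-derivative of this norm is $O(|F|)$, uniformly in $\lambda$. So $F$ is bounded on $[-r,0)$ as well. The Phragm\'en-Lindel\"of theorem, applied in the two left quadrants of the $\lambda^{-1}$-plane, shows that $F$ is bounded near $0$.
\end{proof}

\subsection{Behavior near $\lambda=\infty$}
Put
\[
q=\rho^{1/3},\qquad y(\sigma)=-\int_0^\sigma\gamma q\,ds .
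\]
This is the restriction to the boundary of the variable $y$ used in \cite{L2013}. We call $[\sigma_1,\sigma_2]$ a \emph{chord} if $y(\sigma_1)=y(\sigma_2)\ge y(\sigma)$ for all $\sigma\in[\sigma_1,\sigma_2]$. One may think of its ends as the points where a particle enters and leaves $\Omega$.

\begin{lemma}\label{chordlemma}
Suppose that (\ref{ass}) and (\ref{GR}) hold, and let $[\sigma_1,\sigma_2]$ be a chord. Then $G(\lambda)=\Psi(\sigma_2,\lambda)\Psi(\sigma_1,\lambda)^{-1}$ is analytic at $\lambda=\infty$, and $G(\infty)$ is lower triangular.
\end{lemma}
\begin{proof}
Let $\lambda=-\mu^3$ with $\mu\ge1$. All bounds below are uniform in $\mu$. Let $q_\mu$ be the mollification of $q$ at scale $1/\mu$, where $q$ is continued by constants outside the chord. As $q$ has bounded variation, $q_\mu'$ and $\mu(q-q_\mu)$ are bounded in $L^1(\sigma_1,\sigma_2)$. The substitution $\Psi=\Lambda\Phi$, with $\Lambda=\diag(1,\mu q_\mu,\mu^2q_\mu^2)$, turns (\ref{Psi}) into
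\begin{equation}\label{wkb}
\Phi'=(-\mu y'\Pi+R)\Phi,\qquad\Pi=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix},\qquad\|R\|_{L^1(\sigma_1,\sigma_2)}=O(1).
\end{equation}
Write vectors as $(p,n)$ in orthonormal coordinates, with $p\in\R$ along $(1,1,1)$ and $n\in\R^2$ orthogonal to it. Then $\Pi=1\oplus\Pi_0$, where $\Pi_0$ is a rotation through $2\pi/3$. Let $R_{ik}$, $i,k=1,2$, be the corresponding blocks of $R$.

By Lemma \ref{jostlemma}(ii) for $\sigma\le0$, and by (\ref{GR}) for $\sigma\ge0$, the nonzero solution $\Lambda^{-1}\Psi(\sigma)f(0)$ of (\ref{wkb}) has nonnegative entries. It therefore has the form $(p_*,p_*\nu)$ with $p_*>0$ and $|\nu|\le\sqrt2$. For any solution $(p,n)$, put $z=n-\nu p$. Using the Riccati equation satisfied by $\nu$, we obtain the triangular system
\[
z'=(-\mu y'\Pi_0+R_{22}-\nu R_{12})z,\qquad p'=(-\mu y'+R_{11}+R_{12}\nu)p+R_{12}z .
\]
Take initial values of size $O(1)$ at $\sigma_1$. Since $\langle\Pi_0z,z\rangle=-\frac12|z|^2$, we have
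\[
z(\sigma)=O\bigl(e^{\mu(y(\sigma)-y(\sigma_1))/2}\bigr)=O(1)
\]
on the chord. The propagator of the homogeneous equation for $p$, from $s$ to $\sigma_2$, is $O(e^{-\mu(y(\sigma_2)-y(s))})=O(1)$. Hence $p(\sigma_2)=O(1)$ too. Thus the transfer matrix of (\ref{wkb}) across the chord is bounded, which means that
\begin{equation}\label{Gbound}
G_{ik}(-\mu^3)=O(\mu^{i-k}),\qquad\mu\to\infty .
\end{equation}

For complex $|\lambda|\ge1$, conjugating (\ref{Psi}) by $\diag(1,|\lambda|^{1/3},|\lambda|^{2/3})$ gives $|G|\le e^{O(|\lambda|^{1/3})}$. Write $G=G_-+\lambda G_+$, with $G_-$ analytic at infinity and $G_+$ entire. Then $G_+$ has order at most $1/3$, and by (\ref{Gbound}) it tends to zero along the negative axis. An entire function of order less than $1/2$ that is bounded on a ray is constant, so $G_+=0$. Now (\ref{Gbound}) gives $G_{ik}(\infty)=0$ for $i<k$.
\end{proof}

\subsection{The main result}
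\begin{theorem}\label{mainth}
A data set $(u_0,g_0,g_1,h)$ satisfying (\ref{ass}) belongs to a solution of the DP equation in $\Omega$ if and only if it satisfies the global relation (\ref{GR}). In that case the solution is unique and is given by (\ref{recover}).
\end{theorem}
\begin{proof}
Let $\tilde u$, with momentum $\tilde w$, be the solution furnished by Theorem \ref{existth} for $u_0$, $g_0$ and $h|_{\{g_0>0\}}$. It is the only solution to which the data can belong. If they do, Lemma \ref{jostlemma}(ii) and (iii) show that $e^{-t/l}F(t,\lambda)$ has positive entries for $\lambda<0$. This proves necessity.

Now assume (\ref{GR}). We must show that $\tilde u_x(0,\cdot)=g_1$ and that the flux of $\tilde u$ is $g_0h$ at all times.

\smallskip
\emph{Step 1. There is $\tau_1>0$ such that all points of $\Delta$ with $t\le\tau_1$ are regular, and $U,V$ are bounded there.}
Since regularity is an open condition, $\Delta(0,\tau_0)$ is regular for some $\tau_0>0$. Let $R_0$ bound $|e^{-lx}f|$ for $x\ge0$ and $|\lambda|\le r$. Choose
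\[
m\ge\max\Bigl(2R_0/r,\ \|u_0+1\|_\infty,\ \|u_0'\|_\infty,\ \max_{t\le\tau_0}|U(0,t)+1|\Bigr).
\]
Fix $\xi>0$. Suppose that, for some $\tau\in(0,\tau_0]$,
\begin{equation}\label{boot}
\Delta(\xi,\tau)\text{ is regular, and }|U+1|,\,|V|\le3m\text{ on its part with }\sigma\le0 .
\end{equation}
This holds for small $\tau$, since $(U,V)=(u_0,u_0')(-\sigma)$ at $t=0$ by (\ref{UV}). For $-\xi\le\sigma\le0$, put
\[
\phi(t,\lambda)=e^{l\sigma}X(\sigma,t,\lambda)F(t,\lambda)=e^{l\sigma}C(\sigma,t,\lambda)f(-\sigma,\lambda).
\]
By the first expression and Lemma \ref{zerolemma}, $\phi$ is analytic for $|\lambda|\le r$. By the second, $\phi_t=B(U,V)\phi$, $|\phi(0,\lambda)|\le R_0$, and $\phi(0,0)=(1,1,0)^T$.

The terms of order $\lambda^{-1}$ in the equation for $\phi$ give $\phi_3(t,0)=0$. The terms of order $\lambda^0$ then give, at $\lambda=0$,
\[
\phi_{1t}=V\phi_1+\phi_{3\lambda},\qquad\phi_{2t}=-(U+1)\phi_1,\qquad 0=V\phi_1+(U+1)\phi_2+\phi_{3\lambda}.
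\]
Hence $\phi_1(t,0)=\phi_2(t,0)=\exp(-\int_0^t(U+1)\,ds)$, and
\[
a:=U+V+1=-\phi_{3\lambda}(t,0)/\phi_1(t,0).
\]
Gronwall's inequality on the circle $|\lambda|=r$ and Cauchy's estimate now yield
\[
|a|\le r^{-1}R_0\,e^{C_0(1+m)t},
\]
where $C_0$ depends only on $r$. Thus $|a|\le m$ if $\tau\le\tau_1$, where $\tau_1\in(0,\tau_0]$ does not depend on $\xi$. By (\ref{UV}), $-\partial_\sigma(U+1)=c\,(a-(U+1))$ for $\sigma<0$. Integrating from $\sigma=0$, we get $|U+1|\le m$ and hence $|V|\le2m$.

So the bounds in (\ref{boot}) improve, and the set of $\tau\le\tau_1$ satisfying (\ref{boot}) is relatively open. It is also closed. Indeed, under these bounds (\ref{teq}) shows that $C$ and $\eta$ have limits at the end of the time interval. The maximum principle gives a limit of $X=CJ$, and the limits satisfy (\ref{factor}). Thus (\ref{boot}) holds for $\tau=\tau_1$ and every $\xi$.

By (\ref{teq}), it also follows that $c$, $c^{-1}$ and $W$ are bounded for $t\le\tau_1$, and that $\eta\to\infty$ as $\sigma\to-\infty$, uniformly in $t$.

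\smallskip
\emph{Step 2. The folds cancel.}
Let $t\le\tau_1$, and let $[\sigma_1,\sigma_2]$ be a chord with $\sigma_2\le t$. Then
\[
X(\sigma_2,t)X(\sigma_1,t)^{-1}=C(\sigma_2,t)\,G\,C(\sigma_1,t)^{-1}.
\]
The left side is entire. By Lemma \ref{chordlemma}, the right side is analytic at infinity with a lower triangular value. Both sides are therefore equal to a constant lower triangular matrix. Setting $\lambda=0$, we see that this matrix is $e^{-\delta K}$ with $\delta=\eta(\sigma_2,t)-\eta(\sigma_1,t)$. Its $(12)$ entry is $-\sinh\delta$, so $\delta=0$. In view of (\ref{Y}),
\begin{equation}\label{close}
X,\ \eta,\ U,\ V\ \text{ take the same values at }(\sigma_1,t)\text{ and }(\sigma_2,t).
\end{equation}

\smallskip
\emph{Step 3. Construction of a solution for $t\le\tau_1$.}
As in Riesz's rising sun lemma, consider the closed set
\[
S_t=\{\sigma\le t\,|\,y(\sigma)\ge y(s)\text{ for all }s\in[\sigma,t]\}.
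\]
It contains $t$ and all sufficiently negative $\sigma$, and $\gamma\ge0$ a.e.\ on it. On each component $(\sigma_1,\sigma_2)$ of $(-\infty,t]\setminus S_t$, the function $\sigma\mapsto\max_{[\sigma,t]}y$ is constant, and it agrees with $y$ at both ends. So $[\sigma_1,\sigma_2]$ is a chord.

By (\ref{close}), the $\sigma$-derivatives of $X,\eta,U,V$ have zero integral over each such component. These functions are locally Lipschitz in $\sigma$. Hence (\ref{UV}) and (\ref{sigmaeq}) may be integrated over $S_t$ alone. In particular,
\[
\eta(\sigma,t)=\int_{S_t\cap[\sigma,t]}\gamma(s)c(s,t)\,ds,\qquad\sigma\in S_t .
\]
Thus $\eta(\cdot,t)$ maps $S_t$ monotonically onto $[0,\infty)$, and it carries the measure $\gamma c\,d\sigma$ on $S_t$ to Lebesgue measure. On $S_t$, the functions $U,V,X$ therefore depend only on $x=\eta(\sigma,t)$, and so does $W$ apart from countably many $x$. Writing $U=u(x,t)$ and $W=w(x,t)$, we obtain
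\[
V=u_x,\qquad w=u-u_{xx}+1,\qquad X_x=L(w)X,\qquad X|_{x=0}=I .
\]
The set $\{(\sigma,t)\,|\,\sigma\in S_t\}$ is closed, and $(\sigma,t)\mapsto(\eta,t)$ is continuous and proper on it. Hence $u$ and $u_x$ are continuous. So $u$ is a velocity field, with $u(\cdot,0)=u_0$, $u(0,\cdot)=g_0$ and $u_x(0,\cdot)=g_1$.

If $\sigma\in S_t$, then $\sigma\in S_s$ for $\sigma^+\le s\le t$. By (\ref{teq}), $\eta(\sigma,\cdot)$ is thus a characteristic of $u$ that starts at the point with label $\sigma$ and stays in $x\ge0$, and $c$ is given by (\ref{etasigma}). For almost every $x$, the characteristic through $(x,t)$ also has a label $\sigma'\in\Sigma_t$. It lies in $x>0$ after time $(\sigma')^+$, and in $x<0$ just before that time if $\sigma'>0$. This forces $\sigma=\sigma'$.

Consequently $w$ satisfies (\ref{wformula}). By Lemma \ref{charlemma}, $u$ solves the DP equation with flux $g_0h$ on $\{g_0>0\}$. By Theorem \ref{existth}, $u=\tilde u$ for $t\le\tau_1$. In particular, $\tilde u_x(0,t)=g_1(t)$ for $t\le\tau_1$.

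To identify the flux at all times, take $\sigma$ so negative that $\sigma\in S_{\tau_1}$ and $\eta(\sigma,t)>0$ for $t\le\tau_1$. We have shown that $X$ and $C$ coincide with the matrices in (\ref{XC}) for the solution $\tilde u$. If $\tilde\psi$ is the eigenfunction of Lemma \ref{laxlemma} for $\tilde u$, it follows that $\Psi(t)=X^{-1}C\Psi(\sigma)=\tilde\psi(0,t)$. Differentiating in $t$ and comparing the coefficients of $\lambda$, we find that the flux of $\tilde u$ is $g_0h$ a.e.\ on $(0,\tau_1)$.

\smallskip
\emph{Step 4. Continuation.}
Let $t_*$ be the largest time such that the data belong to $\tilde u$ on $[0,t_*]$, and suppose that $t_*<T$. Consider the data set formed by $\tilde u(\cdot,t_*)$ and the restrictions of $g_0,g_1,h$ to $[t_*,T]$. By Lemma \ref{jostlemma}(iii), its spectral function is $e^{-t_*/l}F(t,\lambda)$, so it satisfies (\ref{GR}).

It also satisfies (\ref{ass}). Integrability follows from Theorem \ref{existth}, and the lower bound from (\ref{wformula}). For the variation, note that the label $\sigma$ in (\ref{wformula}) depends monotonically on $x$. Moreover, $\tilde u$ and $\tilde u_x$ are Lipschitz in $x$. For two points $x_1,x_2$ with labels $\sigma_1,\sigma_2\in\Sigma_{t_*}$, formula (\ref{etasigma}) therefore gives
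\[
|\log c(\sigma_1,t_*)-\log c(\sigma_2,t_*)|=O\bigl(|x_1-x_2|+|\sigma_1^+-\sigma_2^+|\bigr).
\]
Hence $\tilde w(\cdot,t_*)=\rho c^{-3}$ has locally bounded variation.

Steps 1--3 apply to the new data set and contradict the maximality of $t_*$. Thus $t_*=T$. The representation (\ref{recover}) follows from Theorem \ref{RHth}.
\end{proof}

\begin{remark}
By Theorems \ref{existth} and \ref{mainth}, the global relation determines the unknown boundary values. Suppose that two data sets satisfy (\ref{ass}) and (\ref{GR}) and have the same $u_0$, $g_0$ and $h|_{\{g_0>0\}}$. Then they have the same $g_1$, and the same $h$ a.e.\ on $\{g_0<0\}$. The proof uses (\ref{GR}) only for $\lambda$ near $0$ and near $-\infty$. If $g_0\ge0$, then $S_t=(-\infty,t]$, and only $\lambda$ near $0$ is needed.
\end{remark}

\begin{remark}
Unlike the jump matrix of \cite{L2013}, our $J$ depends on its parameters through the solution of the linear equation (\ref{Psi}), rather than through explicit exponentials. We make no claims about long-time asymptotics. The solution in Theorem \ref{mainth} has bounded $u_{xx}$, and we do not assert further smoothness. The bounded variation in (\ref{ass}) is needed only for Lemma \ref{chordlemma}.
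\end{remark}

\appendix
\section{Proof of Theorem \ref{existth}}\label{app}
For a velocity field $u$ with $u(0,\cdot)=g_0$, let $w$ be given by Lemma \ref{charlemma}, and define
\begin{equation}\label{Tdef}
\begin{gathered}
a(x,t)=\int_x^\infty e^{x-x'}w(x',t)\,dx',\\
(\mathcal Tu)(x,t)=g_0(t)e^{-x}+\int_0^xe^{x'-x}(a(x',t)-1)\,dx' .
\end{gathered}
\end{equation}
Then $a-a_x=w$, and $v=\mathcal Tu$ is the bounded solution of $v-v_{xx}=w-1$ with $v(0,t)=g_0(t)$. Also $v_x=a-1-v$. The solutions we seek are exactly the fixed points of $\mathcal T$.

By (\ref{weak}), $a$ is Lipschitz and satisfies, almost everywhere,
\begin{equation}\label{aeq}
a_t=uw-\mathcal I,\qquad a_t(0,t)=j(t)-\mathcal I(0,t),
\end{equation}
where
\[
\mathcal I(x,t)=\int_x^\infty e^{x-x'}(u+2u_x)w\,dx' .
\]
In particular, $\mathcal Tu$ is a velocity field.

\subsection{A difference estimate}
Let $u,\tilde u$ be two velocity fields with boundary value $g_0$, and put $d=a-\tilde a$. Below, $C_1$ denotes constants depending on the data and on the bounds for the two fields. Since $w-\tilde w=d-d_x$, an integration by parts gives
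\[
\int_x^\infty e^{x-x'}(u+2u_x)(w-\tilde w)\,dx'=(u+2u_x)d+\int_x^\infty e^{x-x'}(u_x+2u_{xx})d\,dx' .
\]
Put $\beta(t)=C_1(\|d(\cdot,t)\|_\infty+\|(u-\tilde u)(\cdot,t)\|_{C^1})$. The fluxes $j$ and $\tilde j$ agree where $g_0>0$. Hence (\ref{aeq}) and (\ref{fluxbound}) yield
\begin{equation}\label{dineq}
|d_t+ud_x|\le\beta(t),\qquad|d_t(0,t)|\le\beta(t)+C_1\max(-g_0(t),0).
\end{equation}
By continuity, the first inequality can be integrated along every characteristic in $x>0$.

We claim that $|d|\le\int_0^t\beta\,ds$. Fix $\epsilon>0$ and $\delta>0$ with $\delta\|u\|_\infty<1$. The function
\[
\theta=\pm d-\int_0^t\beta\,ds-\epsilon(t+\delta x)
\]
is nonpositive at $t=0$ and tends to $-\infty$ as $x\to\infty$. Suppose that it has a positive maximum at $(x_0,t_0)$, so that $t_0>0$.

If $x_0>0$ or $g_0(t_0)<0$, the characteristic through this point lies in $x>0$ just before time $t_0$. By (\ref{dineq}), $\theta$ is strictly decreasing along it, which is impossible. Otherwise $x_0=0$ and $g_0(t_0)\ge0$. Then $C_1\max(-g_0,0)<\epsilon/2$ near $t_0$, so $\theta(0,\cdot)$ is strictly decreasing there, which is again impossible. Letting $\epsilon\to0$ proves the claim.

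Gronwall's inequality and (\ref{Tdef}) now give
\begin{equation}\label{contract}
\|(\mathcal Tu-\mathcal T\tilde u)(\cdot,t)\|_{C^1}\le C_1\int_0^t\|(u-\tilde u)(\cdot,s)\|_{C^1}\,ds .
\end{equation}
This proves uniqueness.

\subsection{Local existence}
Along a characteristic, $\partial_t[c(w-1)]=-c\,u_x(2w+1)$. Integration with respect to $\gamma\,d\sigma$ gives
\begin{equation}\label{L1}
\|w(\cdot,t)-1\|_{L^1}\le\|w_0-1\|_{L^1}+\int_0^t\Bigl(g_0^+|h-1|+(2\|w\|_\infty+1)\|u_x\|_{L^1}\Bigr)ds .
\end{equation}
By (\ref{Tdef}), $\|(\mathcal Tu)_x\|_{L^1}\le|g_0|+2\|w-1\|_{L^1}$.

Consider the velocity fields on $[0,\infty)\times[0,\tau]$ with boundary value $g_0$ for which $|u|,|u_x|,|u_{xx}|$ and $\|u_x(\cdot,t)\|_{L^1}$ are at most $m$. They form a complete metric space under $\sup_t\|u-\tilde u\|_{C^1}$, which is nonempty for large $m$. By (\ref{wformula}), (\ref{contract}) and (\ref{L1}), $\mathcal T$ is a contraction of this space if $m$ is large and $\tau$ is small. Both choices depend only on bounds for $\|w_0\|_\infty$, $\|w_0-1\|_{L^1}$, $\|g_0\|_\infty$ and $\|h\|_\infty$. The fixed point is a solution, and $w\ge0$ by (\ref{wformula}).

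\subsection{Global existence}
We combine the conserved densities $w$ and $w^{1/3}$ into
\[
\Theta(w)=w-3w^{1/3}+2=(w^{1/3}-1)^2(w^{1/3}+2).
\]
For $w\ge0$ we have $\Theta\ge0$ and $w\le2\Theta+2$. Moreover $\Theta(w_0)\in L^1$. Along a characteristic,
\[
\partial_t[c\,\Theta(w)]=-2c\,u_x(w-1),
\]
while $-2\int_0^\infty u_x(w-1)\,dx=g_0^2-u_x(0,t)^2$. We integrate over all labels and discard the nonnegative contribution of those that have left. This gives
\[
\int_0^\infty\Theta(w(x,t))\,dx\le\int_0^\infty\Theta(w_0)\,dx+\int_0^T\bigl(g_0^+\Theta(h)+g_0^2\bigr)ds .
\]
Hence $0\le a\le2+2\int\Theta(w)\,dx$ is bounded in terms of the data. By (\ref{Tdef}), so are $u$ and $u_x$. Then (\ref{wformula}) bounds $\|w\|_\infty$, and (\ref{L1}) with Gronwall's inequality bounds $\|w-1\|_{L^1}$. The local construction can therefore be repeated with a fixed time step until time $T$ is reached. \qed

\end{document}
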